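# A short proof that mCi is finitely axiomatizable in two dimensions but not in one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greati and Marcos proved that the paraconsistent logic **mCi** has no finite Hilbert-style axiomatization, with single or with multiple conclusions, and that it nevertheless has a finite and analytic two-dimensional one. We derive both halves from a single recursive definition of two-valued valuations. For the negative half, we make one long formula contradictory and observe that short rules cannot detect this. For the positive half, we use the second dimension to mark formulas that may not be contradictory. The resulting system has 17 schemas and the ordinary subformula property.

## 1 Introduction

Whether a logic can be presented by finitely many rules depends on what a rule is allowed to be. In a conventional Hilbert-style system (a Set-Fmla *H-system*), each rule has one conclusion. A Set-Set H-system allows a set of alternative conclusions [10]. A two-dimensional H-system also keeps the formulas on each side of a rule in two separate components [3, 6].

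Marcelino and Caleiro [8] constructed a logic that has a finite non-deterministic matrix but no finite Set-Set axiomatization. Greati and Marcos [7] found the same behaviour in the logic of formal inconsistency **mCi**, and showed that a second dimension removes the obstacle.

**Main Theorem** ([7], Theorems 2, 4 and 5). *No finite Set-Fmla or Set-Set H-system axiomatizes* **mCi**. *Some finite and analytic two-dimensional H-system does.*

The only proof of the negative half known to us is that of [7]. It presents **mCi** as the supremum of a chain of logics and separates the members of the chain by a family of $(2k+2)$-valued matrices. It then applies a criterion of Wójcicki [11] for the Set-Fmla case, and a conversion theorem of Shoesmith and Smiley [10] for the Set-Set case. The positive half, anticipated in [6, Example 4], applies the general axiomatization theorem of [6] to an enrichment of Avron's five-valued matrix [1]. This produces about 300 schemas, which are then reduced to 28. Analytic proofs in that system may use subformulas and also subformulas prefixed with $\circ$.

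Our proof needs neither the chain, nor the separating matrices, nor any of these three general theorems. One two-valued valuation settles both negative claims. The two-dimensional system is written down and verified directly, and its proofs need subformulas only.

Several ingredients are borrowed. Two-valued semantics for **mCi** appear in [5, 9], and generating valuations from a freely chosen set of exceptional formulas is familiar from Batens's logic CLuN [2]. An unboundedly iterated unary connective is already the obstacle in the example of [8]. Our marks play the role of Avron's values $T$ and $F$, and Lemma 4 is the standard saturation argument for multiple-conclusion systems (cf. [6, 8, 10]).

Sections 2 and 3 fix terminology, and Section 4 proves the negative half. Section 5 recalls two-dimensional systems, and Section 6 proves the positive half. An appendix re-proves the known agreement between the usual presentations of **mCi**.

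## 2 Preliminaries

Let $L$ be the set of formulas built from denumerably many variables $p,q,\dots$ with the binary connectives $\land,\lor,\supset$ and the unary connectives $\neg,\circ$. We write $\mathrm{sub}(\Gamma)$ for the set of subformulas of members of $\Gamma$, and $\neg^j$ for a string of $j$ negations. A formula is *guarded* if it has the form $\neg^j{\circ}\psi$ with $j\ge 0$.

A *statement* is a pair $\Gamma/\Delta$ of sets of formulas. A *bivaluation* is any map $L\to\{0,1\}$, where $1$ is read as true and $0$ as false. It *refutes* $\Gamma/\Delta$ if it makes all of $\Gamma$ true and all of $\Delta$ false. Otherwise it *respects* $\Gamma/\Delta$.

## 3 One-dimensional H-systems

A *schema* is a statement with both sides finite, and its *instances* are its images under substitutions. A *Set-Set H-system* is a set $R$ of schemas. It is a *Set-Fmla H-system* if every schema has exactly one formula on the right.

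An *$R$-proof* of $\Gamma/\Delta$ is a finite labelled tree of the following kind.

- The root is labelled with a subset of $\Gamma$.
- Each inner node, with label $\Omega$, is *expanded* by an instance $\Phi/\Psi$ of a schema of $R$ with $\Phi\subseteq\Omega$. It has one child labelled $\Omega\cup\{\psi\}$ for each $\psi\in\Psi$. If $\Psi=\varnothing$, its only child is a leaf labelled $\star$.
- Each leaf is labelled with $\star$ or with a set that meets $\Delta$.

We write $\Gamma\rhd_R\Delta$ if there is such a proof. Proofs can be joined: if $\Phi/\Psi$ is an instance with $\Phi\subseteq\Gamma$, and $\Gamma\cup\{\psi\}\rhd_R\Delta$ for all $\psi\in\Psi$, then $\Gamma\rhd_R\Delta$. To see this, expand $\Gamma$ by the instance and continue each branch with the given proof.

**Lemma 1.** *A bivaluation that respects all instances of the schemas of $R$ respects every statement provable in $R$.*

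*Proof.* Take a proof of $\Gamma/\Delta$, and suppose all of $\Gamma$ is true. An inner node whose formulas are all true has a child labelled with a set of true formulas. Descending from the root, we reach a leaf with such a label, and this label meets $\Delta$. ∎

We say that $R$ *axiomatizes* a single-conclusion logic $\vdash$ if $\Gamma\rhd_R\{\varphi\}$ is equivalent to $\Gamma\vdash\varphi$, for all $\Gamma$ and $\varphi$. Nothing is required of other statements. The negative result below therefore covers every Set-Set logic whose single-conclusion part is **mCi**.

## 4 The logic mCi has no finite one-dimensional axiomatization

The logic **mCi** [9], written $\vdash$ from now on, is given by modus ponens, the axioms of positive classical logic, and the following axiom schemas:

$$
\begin{array}{ll}
(\mathrm{ExM}) & p\lor\neg p\\
(\mathrm{bc1}) & {\circ}p\supset(p\supset(\neg p\supset q))\\
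(\mathrm{ci}) & \neg{\circ}p\supset(p\land\neg p)\\
(\mathrm{ci})_j & {\circ}\neg^j{\circ}p\qquad(j\ge 0).
\end{array}
$$

**Definition 1.** Let $A$ be a set of variables and $G$ a set of formulas. The bivaluation $v=v_{A,G}$ is defined by recursion. A variable is true iff it belongs to $A$, the connectives $\land,\lor,\supset$ are evaluated classically, and

$$
\begin{aligned}
v(\neg\varphi)=0 &\iff v(\varphi)=1\text{ and }\varphi\notin G,\\
v({\circ}\varphi)=0 &\iff v(\varphi)=1\text{ and }\varphi\in G.
\end{aligned}
$$

A *model* is a bivaluation $v_{A,G}$ for which $G$ contains no guarded formula.

Thus $G$ lists the formulas that, when true, are true together with their negations. For all $A$ and $G$,

$$\text{exactly one of }\varphi,\ \neg\varphi,\ {\circ}\varphi\text{ is false under }v_{A,G}.\tag{1}$$

**Lemma 2.** *If $\Gamma\vdash\varphi$, then every model respects $\Gamma/\{\varphi\}$.*

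*Proof.* Modus ponens and the positive axioms are classically sound. The instances of (ExM) and (bc1) are true by (1). Those of $(\mathrm{ci})_j$ are true because $\neg^j{\circ}\psi\notin G$. For (ci), suppose $\neg{\circ}\psi$ is true. Since ${\circ}{\circ}\psi$ is also true, (1) makes ${\circ}\psi$ false. By (1) again, $\psi$ and $\neg\psi$ are true. ∎

**Lemma 3.** *If $R$ axiomatizes* **mCi**, *then every model respects every schema of $R$.*

*Proof.* Let $\Phi/\{\psi_1,\dots,\psi_m\}$ be a schema of $R$, with $m\ge0$, and put
$$\delta=(p\land\neg p\land{\circ}p)\lor\psi_1\lor\dots\lor\psi_m .$$
For each $i$ we have $\psi_i\vdash\delta$, hence $\{\psi_i\}\rhd_R\{\delta\}$. Joining these proofs gives $\Phi\rhd_R\{\delta\}$, hence $\Phi\vdash\delta$. By Lemma 2, a model that makes $\Phi$ true makes $\delta$ true. The first disjunct is false by (1), so some $\psi_i$ is true. ∎

**Theorem 1.** *No finite Set-Set H-system, and in particular no finite Set-Fmla H-system, axiomatizes* **mCi**.

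*Proof.* Suppose $R$ is one, and let $S$ be the finite set of all subformulas occurring in its schemas. Choose an even $n$ such that no member of $S$ has the form $\neg^n{\circ}\psi$, and put
$$\chi=\neg^n{\circ}p,\qquad v=v_{\varnothing,\{\chi\}}.$$
We have $v({\circ}p)=1$, and each of the $n$ negations in $\chi$ reverses the value. So $v(\chi)=1$, and therefore $v({\circ}\chi)=0$. But ${\circ}\chi$ is an axiom of **mCi**, so $R$ proves it. By Lemma 1, we reach a contradiction once we show that $v$ respects all instances of the schemas of $R$.

Fix a substitution $\sigma$, and let $w=v_{A,G}$, where
$$A=\{q: v(\sigma q)=1\},\qquad G=\{\varphi\in S:\sigma\varphi=\chi\}.$$
If $\sigma(\neg^j{\circ}\psi)=\chi$, then $j=n$, so $\neg^j{\circ}\psi\notin S$. Hence $G$ contains no guarded formula, and $w$ is a model.

Moreover, $w(\varphi)=v(\sigma\varphi)$ for all $\varphi\in S$, by induction on $\varphi$. The two sides agree on variables, and they obey the same recursion, because for $\varphi\in S$ we have $\varphi\in G$ iff $\sigma\varphi\in\{\chi\}$.

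By Lemma 3, $w$ respects each schema of $R$. Hence $v$ respects its image under $\sigma$. ∎

## 5 Two-dimensional H-systems

In a two-dimensional H-system [6, 7], each side of a statement and each label of a proof is a pair $(\Phi,\Phi')$ of sets of formulas. The two components are customarily associated with acceptance and rejection. We write such a pair as the single set $\Phi\cup\{\mathsf N\varphi:\varphi\in\Phi'\}$. The mark $\mathsf N$ only records the component. It is not a connective, it never occurs inside a formula, and substitutions act by $\sigma(\mathsf N\varphi)=\mathsf N\sigma\varphi$.

For $S\subseteq L$, put $\widehat S=S\cup\{\mathsf N\varphi:\varphi\in S\}$. Two-dimensional statements, schemas and proofs are then those of Sections 2 and 3 with $\widehat L$ in place of $L$, and Lemma 1 holds unchanged. The *t-aspect* of a system $R$ is the restriction of $\rhd_R$ to unmarked statements. As in [7], $R$ axiomatizes a one-dimensional logic when that logic is its t-aspect.

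A proof or an instance lies *within* $S$ if it involves only members of $\widehat S$. A system has the *subformula property* if every provable $\Gamma/\Delta$ has a proof within $\mathrm{sub}(\Gamma\cup\Delta)$, where marks are ignored in taking subformulas. This is $\{p\}$-analyticity, the strongest of the notions of analyticity in [7].

**Lemma 4.** *Let $\Gamma\cup\Delta\subseteq\widehat S$, and suppose $\Gamma/\Delta$ has no $R$-proof within $S$. Then some $u:\widehat S\to\{0,1\}$ refutes $\Gamma/\Delta$ and respects all instances within $S$ of the schemas of $R$.*

*Proof.* A proof needs only finitely many members of its root label. So Zorn's lemma gives a maximal $\Omega$ with $\Gamma\subseteq\Omega\subseteq\widehat S$ such that $\Omega/\Delta$ has no proof within $S$. Let $u$ be its characteristic function. We have $\Omega\cap\Delta=\varnothing$, since otherwise there is a one-node proof. So $u$ refutes $\Gamma/\Delta$.

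Suppose $u$ refutes an instance $\Phi/\Psi$ within $S$. Then $\Phi\subseteq\Omega$ and, by maximality, $\Omega\cup\{\psi\}/\Delta$ has a proof within $S$ for every $\psi\in\Psi$. Joining these gives a proof of $\Omega/\Delta$ within $S$, a contradiction. ∎

## 6 A finite system for mCi with the subformula property

Write $\Gamma\models\Delta$ if every model respects $\Gamma/\Delta$. This relation is **mCi**, whether that logic is understood through its axioms or, as a Set-Set logic, through Avron's matrix. The following restates known results [1, 5, 9], and the appendix gives a short proof.

**Proposition 1.** (a) *$\Gamma\vdash\varphi$ iff $\Gamma\models\{\varphi\}$.* (b) *$\models$ is the Set-Set consequence relation of Avron's five-valued matrix.*

**Definition 2.** The two-dimensional system $R_2$ consists of the nine classical schemas

$$
\frac{p,\ q}{p\land q}\quad
\frac{p\land q}{p}\quad
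\frac{p\land q}{q}\qquad
\frac{p}{p\lor q}\quad
\frac{q}{p\lor q}\quad
\frac{p\lor q}{p,\ q}\qquad
\frac{q}{p\supset q}\quad
\frac{\varnothing}{p,\ p\supset q}\quad
\frac{p,\ p\supset q}{q},
$$

four schemas that express (1),

$$
\frac{\varnothing}{p,\ \neg p}\,r_1\qquad
\frac{\varnothing}{p,\ {\circ}p}\,r_2\qquad
\frac{\varnothing}{\neg p,\ {\circ}p}\,r_3\qquad
\frac{p,\ \neg p,\ {\circ}p}{\varnothing}\,r_4,
$$

and four schemas for the mark,

$$
\frac{\varnothing}{\mathsf N{\circ}p}\,r_5\qquad
\frac{\mathsf Np}{\mathsf N\neg p}\,r_6\qquad
\frac{\mathsf Np}{{\circ}p}\,r_7\qquad
\frac{\mathsf Np,\ p,\ \neg p}{\varnothing}\,r_8 .
$$

The first thirteen transcribe the valuation clauses of the weaker logic **mbCciw** [4]. The last four replace the infinite list of axioms: $(\mathrm{ci})_j$ is obtained by applying $r_5$, then $r_6$ exactly $j$ times, and then $r_7$.

**Theorem 2.** *The system $R_2$ has the subformula property, and its t-aspect is $\models$. It is thus a finite and analytic two-dimensional axiomatization of* **mCi**.

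*Proof.* Let $M$ be a set of formulas that contains every ${\circ}\psi$, is closed under $\neg$, and is disjoint from $G$. Extend $v_{A,G}$ to $\widehat L$ by making $\mathsf N\varphi$ true iff $\varphi\in M$, and call any such map a *marked model*. Every such $M$ contains all guarded formulas. Conversely, if $G$ contains no guarded formula, we may take $M$ to be the set of guarded formulas. So the restrictions of marked models to $L$ are exactly the models.

It therefore suffices to prove two claims, for all $\Gamma,\Delta\subseteq\widehat L$.

**Claim 1.** *If $\Gamma/\Delta$ is provable, then every marked model respects it.*

By Lemma 1, we need only check the instances of the schemas. The classical ones are immediate, $r_1$–$r_4$ hold by (1), and $r_5,r_6$ are the closure conditions on $M$. If $\varphi\in M$, then $\varphi\notin G$, so ${\circ}\varphi$ is true. This gives $r_7$ and, by (1), also $r_8$.

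**Claim 2.** *If $\Gamma/\Delta$ has no proof within $S=\mathrm{sub}(\Gamma\cup\Delta)$, then some marked model refutes it.*

Take $u$ from Lemma 4. We extend it to a marked model. In the following definitions, an equation about $u$ includes the assertion that its argument lies in $\widehat S$:

$$
\begin{aligned}
A&=\{q: u(q)=1\},\\
G&=\{\varphi\in S: u({\circ}\varphi)=0\ \text{ or }\ u(\varphi)=u(\neg\varphi)=1\},\\
M&=\{\neg^j\psi: j\ge0,\text{ and }\psi\text{ has main connective }{\circ}\text{ or }u(\mathsf N\psi)=1\}.
\end{aligned}
$$

For $\varphi\in S$, we have $\varphi\in M$ iff $u(\mathsf N\varphi)=1$. From left to right this follows from $r_5$ and $r_6$, as $S$ is closed under subformulas. The converse is the case $j=0$. Hence $r_7$ and $r_8$ give $M\cap G=\varnothing$. So $A,G,M$ define a marked model, and it agrees with $u$ on the marked members of $\widehat S$.

To see that $v_{A,G}$ agrees with $u$ on $S$, we check that $u$ obeys the recursion of Definition 1 there. Variables are covered by the choice of $A$, and binary compounds by the classical schemas.

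- Let $\neg\varphi\in S$. If $u(\neg\varphi)=0$, then $u(\varphi)=1$ by $r_1$, and $\varphi\notin G$ because $r_3$ excludes $u({\circ}\varphi)=0$. Conversely, if $u(\varphi)=1$ and $\varphi\notin G$, then $u(\neg\varphi)=0$ by the definition of $G$.
- Let ${\circ}\varphi\in S$. If $u({\circ}\varphi)=0$, then $u(\varphi)=1$ by $r_2$, and $\varphi\in G$ by definition. Conversely, if $\varphi\in G$, then $u({\circ}\varphi)=0$, either directly or by $r_4$.

The marked model thus extends $u$, and so it refutes $\Gamma/\Delta$. ∎

Theorems 1 and 2 together give the Main Theorem.

## 7 Concluding remarks

The two halves rest on the same observation. A schema inspects only boundedly many leading negations, so it cannot tell whether a long string of them ends in $\circ$. A mark carries that information through the string one negation at a time.

The strictness of the chain in [7] also follows. Let $n\ge2$ be even and $G=\{\neg^n{\circ}p\}$. The proof of Lemma 2 shows that $v_{\varnothing,G}$ respects modus ponens and all instances of the axioms other than $(\mathrm{ci})_n$. The proof of Theorem 1 shows that it falsifies $(\mathrm{ci})_n$. That axiom is therefore independent of all the others.

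The system $R_2$ has the same t-aspect as the system of [7], which is what the Main Theorem concerns, but its second dimension is different. The general method of [7] for combining two matrices is neither used nor re-proved here.

## Appendix: Proof of Proposition 1

**(a)** One direction is Lemma 2. For the other, suppose $\Gamma\nvdash\varphi$. Take a maximal $\Omega\supseteq\Gamma$ with $\Omega\nvdash\varphi$, and let $u$ be its characteristic function. The set $\Omega$ is closed under $\vdash$. By the deduction theorem, it contains $\alpha\supset\varphi$ whenever $\alpha\notin\Omega$. Hence $\alpha,\beta\notin\Omega$ implies $\alpha\lor\beta\notin\Omega$. Together with closure under positive classical logic, which proves $\alpha\lor(\alpha\supset\beta)$, this shows that $u$ evaluates $\land,\lor,\supset$ classically.

Let $A$ be the set of variables in $\Omega$, and let $G=\{\psi:{\circ}\psi\notin\Omega\}$. By the axioms $(\mathrm{ci})_j$, no member of $G$ is guarded.

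- If $\psi\in G$, then $\neg{\circ}\psi\in\Omega$ by (ExM), so $\psi,\neg\psi\in\Omega$ by (ci).
- If $\psi\notin G$, then exactly one of $\psi,\neg\psi$ lies in $\Omega$, by (ExM) and (bc1).

In each case the clauses of Definition 1 for $\neg\psi$ and ${\circ}\psi$ hold. So $u=v_{A,G}$ is a model that refutes $\Gamma/\{\varphi\}$.

**(b)** Avron's matrix has the values $f,F,I,T,t$, of which $I,T,t$ are designated. A valuation $h$ gives a binary compound a value in $\{I,t\}$ if the compound is classically true, reading "designated" as true for its two components. Otherwise it gives the value $f$. The permitted values for the unary connectives are:

| $h(\varphi)$ | $f$ | $F$ | $I$ | $T$ | $t$ |
|---|---|---|---|---|---|
| $h(\neg\varphi)$ | $I$ or $t$ | $T$ | $I$ or $t$ | $F$ | $f$ |
| $h({\circ}\varphi)$ | $T$ | $T$ | $F$ | $T$ | $T$ |

Each $h$ induces the bivaluation that makes $\varphi$ true iff $h(\varphi)$ is designated. It suffices to show that the induced bivaluations are exactly the models.

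Given $h$, put $G=\{\varphi:h(\varphi)=I\}$. By the table, guarded formulas take values in $\{T,F\}$, so none lies in $G$. Also by the table, the induced bivaluation obeys Definition 1 with this $G$. It is therefore a model.

Conversely, let $v_{A,G}$ be a model. Give a guarded formula the value $T$ if it is true and $F$ if it is false. Give any other formula the value $f$ if it is false, $I$ if it is true and in $G$, and $t$ otherwise. No binary compound is guarded, every ${\circ}\varphi$ is guarded, and $\neg\varphi$ is guarded iff $\varphi$ is. Since guarded formulas lie outside $G$, Definition 1 now yields the condition on binary compounds and each entry of the table. So this assignment is a valuation, and it induces $v_{A,G}$. ∎
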